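# Heat Content and Principal Eigenvalue of Convex Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D\subset\mathbb R^n$ be a bounded convex domain. We compare the spectral measure encoded by the exit time moments of $D$ with that of the slab having the same principal Dirichlet eigenvalue. We prove that the heat content of $D$ per unit volume is smaller than that of the slab at every time. For every $p>0$, this gives the best upper bound for the $L^1$-norm of the $p$th exit time moment in terms of volume and principal eigenvalue. The case $p=1$ is the recently established bound $\pi^2/12$ for the Pólya functional. We also prove that a sequence of domains which is extremal for one moment, or at one time, is extremal for all of them, and we characterize such sequences geometrically.

## 1: Introduction

Let $D\subset \mathbb R^n$, $n\ge2$, be a bounded convex open set with volume $|D|$ and surface area $|\partial D|$. Let $\operatorname{spec}(D)$ be the set of Dirichlet eigenvalues of $-\Delta$ and let $\lambda_1$ be the smallest. We ask how much heat $D$ can retain when $\lambda_1$ is prescribed. We first fix notation.

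Let $\tau$ be the first exit time from $D$ of Brownian motion with generator $\Delta$. Then $u(x,t)=\mathrm P^x(\tau>t)$ solves the heat equation with initial value $1$ and boundary value $0$. The *heat content* and the *exit time moments* of $D$ are
$$q(t)=\int_Du(x,t)\,dx,\qquad A_p=\int_D \mathrm E^x[\tau^p]\,dx=p\int_0^\infty t^{p-1}q(t)\,dt\quad(p>0).\tag{1.1}$$
For $\lambda\in\operatorname{spec}(D)$, let $a_\lambda^2$ be the squared norm of the projection of $1$ on the corresponding eigenspace. McDonald and Meyers [MM], who use the generator $\frac12\Delta$, observed that $q$ and the $A_p$ are transforms of a single measure, and that the moments determine this measure. We normalize it as the probability measure on $[0,1]$
$$\nu_D=\frac1{|D|}\sum_{\lambda\in\operatorname{spec}(D)}a_\lambda^2\,\delta_{\lambda_1/\lambda},$$
so that
$$\frac{q(t/\lambda_1)}{|D|}=\int e^{-t/x}\,d\nu_D(x),\qquad m_p(D):=\frac{\lambda_1^pA_p}{\Gamma(p+1)|D|}=\int x^p\,d\nu_D(x).\tag{1.2}$$

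In particular $m_p(D)\le1$. Our problem is to find the best constant in this inequality for convex domains.

The first moment has a long history. The number $A_1$ is the torsional rigidity, $m_1$ is the *Pólya functional*, and $m_1\le1$ is Pólya's inequality. Van den Berg, Ferone, Nitsch and Trombetti [BFNT] showed that the constant $1$ is optimal for general domains but not for convex ones. Van den Berg, Buttazzo and Pratelli [BBP, Conjecture 4.2] conjectured that on convex domains $m_1$ has supremum $\pi^2/12$ and infimum $\pi^2/(2(n+1)(n+2))$. Bañuelos and Mariano [BM] verified the bounds for triangles and rectangles. Deng [De] proved the conjecture in the plane, and the proof in all dimensions was completed in [S1] (see also [S2]).

Higher moments have been used to estimate $\lambda_1$ (cf. [DLM], [BMW]), but to our knowledge the supremum of $m_p$ over convex domains has not been found for any $p>1$. There is a structural obstacle. The number $A_1$ is the maximum of a quadratic functional, so it responds monotonically to a comparison of Dirichlet forms. This is lost for $A_p$ with $p>1$ and for $q(t)$, because $x^{-p}$ and $e^{-tx}$ are not operator monotone.

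We solve the problem by comparing $\nu_D$ with the measure of an interval, or equivalently of a slab:
$$\nu_*=\frac8{\pi^2}\sum_{k\ \mathrm{odd}}\frac{\delta_{1/k^2}}{k^2},\qquad S(t)=\int e^{-t/x}\,d\nu_*=\frac8{\pi^2}\sum_{k\ \mathrm{odd}}\frac{e^{-k^2t}}{k^2}.\tag{1.3}$$

**Theorem 1.1.** *Let $D\subset\mathbb R^n$, $n\ge2$, be a bounded convex domain. Then*
$$q(t)<|D|\,S(\lambda_1t)\qquad\text{for all }t>0.\tag{1.4}$$
*For each $n$ and $t$, the supremum of $q(t/\lambda_1)/|D|$ over such domains is $S(t)$.*

Thus, for a uniformly distributed starting point, $\lambda_1\tau$ is stochastically dominated by the same random variable for an interval. Integrating gives every moment.

**Theorem 1.2.** *For $D$ as in Theorem 1.1 and every $p>0$,*
$$m_p(D)<c_p:=\frac8{\pi^2}\sum_{k\ \mathrm{odd}}k^{-2p-2},\tag{1.5}$$
*and $c_p$ is the best constant in every dimension.*

The first values are $c_1=\pi^2/12$, $c_2=\pi^4/120$ and $c_3=17\pi^6/20160$. We also obtain the sharp bound for the mean-to-max ratio of each function $\mathrm E^x[\tau^p]$ (Corollary 4.2). We do not determine the infimum of $m_p$ for $p\ne1$.

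Our last result uses determinacy of the moment problem to describe the extremal sequences. Set
$$\gamma(D)=\frac{\pi|\partial D|}{2\sqrt{\lambda_1}\,|D|}.\tag{1.6}$$
A second inequality of Pólya [Po] says that $\gamma(D)>1$.

**Theorem 1.3.** *Fix $n\ge 2$ and let $D_j\subset\mathbb R^n$ be bounded convex domains. The following are equivalent:*

1. *$m_p(D_j)\to c_p$ for some $p>0$;*
2. *$\nu_{D_j}\to\nu_*$ weakly;*
3. *$q_{D_j}(t/\lambda_1(D_j))/|D_j|\to S(t)$ for some $t>0$;*
4. *$\gamma(D_j)\to1$.*

*When they hold, (1) holds for all $p$ and (3) for all $t$.*

The proof of Theorem 1.1 has two steps. In Section 2 we cut $D$ along the gradient lines of the ground state and transfer a family of weighted Poincaré inequalities from the interval to $D$. Such cuts are classical (cf. Hersch [H], Weinberger [W]). In Section 3 we construct a time dependent functional of $u$ whose monotonicity reduces to these inequalities. Calibrating a monotone quantity on a one dimensional model is in the spirit of Bakry and Ledoux [BaL], and our use of concavity in the square of the unknown recalls Brezis and Oswald [BO]. The required concavity comes from Jacobi's product formula.

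## 2: A weighted Poincaré inequality

Throughout, $\ell=\pi/2$. The function $\cos y$ on $[0,\ell]$ is the model ground state, with eigenvalue $1$.

**Definition 2.1.** A continuous, positive, nondecreasing function $W$ on $[0,\ell]$ is *admissible* if there is $g\in C^2[0,\ell]$, positive on $[0,\ell)$, with
$$-g''=Wg,\qquad g'(0)=0,\qquad g(\ell)=0.$$

**Lemma 2.2.** *Let $b$ be positive, continuous and nonincreasing on $(0,\ell]$. Suppose $\phi,\psi\in C^1(0,\ell]$ satisfy*
$$\phi'=-b\psi,\qquad\psi'=\phi,\qquad\psi(0+)=0,\qquad\phi(\ell)=0,\tag{2.1}$$
*with $\phi$ bounded and positive on $(0,\ell)$. If $W$ is admissible and $w\in C^1(0,\ell]$ vanishes near $\ell$, then*
$$\int_0^\ell Ww^2\,dy\le\int_0^\ell b^{-1}(w')^2\,dy.\tag{2.2}$$

*Proof.* On $(0,\ell)$ the functions $\alpha=-g'/g$ and $\xi=\psi/\phi$ are positive and satisfy
$$\alpha'=W+\alpha^2,\qquad\xi'=1+b\xi^2.$$
Put $\kappa=\alpha\cot y$ and $r=\xi\cot y$. We claim that
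$$\kappa\le1,\qquad r\ge1,\qquad\kappa\le W,\qquad br\ge1.\tag{2.3}$$

The functions $g'\cos y+g\sin y$ and $\psi\cos y-\phi\sin y$ vanish at both ends of $(0,\ell)$. Their derivatives are $(1-W)g\cos y$ and $(b-1)\psi\sin y$. Each derivative can change sign only once, and only from positive to negative. Both functions are therefore nonnegative, which gives the first two inequalities.

The third inequality follows from the first wherever $W\ge1$. Suppose $W(y)=\theta^2$ with $0<\theta<1$. Then $\alpha'\le\theta^2+\alpha^2$ on $(0,y)$ and $\alpha(0)=0$. By convexity of the tangent,
$$\alpha(y)\le\theta\tan(\theta y)\le\theta^2\tan y.$$

The fourth inequality follows from the second wherever $b\ge1$. Suppose $b(y)=\theta^2$ with $0<\theta<1$. The function $\eta=\phi/\psi$ vanishes at $\ell$ and satisfies $-\eta'=b+\eta^2\le\theta^2+\eta^2$ on $(y,\ell)$. Hence
$$\eta(y)\le\theta\tan(\theta(\ell-y))\le\theta^2\cot y.$$
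This proves (2.3).

Now let $\omega=\alpha\xi\cot y>0$. Logarithmic differentiation gives
$$\frac{\omega'}\omega=\frac W\alpha+\alpha+\frac1\xi+b\xi-\cot y-\tan y.$$
Since $\omega=\alpha r=\kappa\xi$, we find
$$\frac{\omega'-W-b\omega^2}{\omega}=\Big(1-\frac1r\Big)\Big(\frac W\kappa-1\Big)\cot y+(1-\kappa)(br-1)\tan y\ \ge0.$$
It follows that
$$(\omega w^2)'\ge Ww^2+b\omega^2w^2+2\omega ww'\ge Ww^2-b^{-1}(w')^2.$$
The integral of the left side over $(\epsilon,\ell)$ is $-\omega(\epsilon)w(\epsilon)^2\le0$. Letting $\epsilon\to0$ gives (2.2). $\square$

**Proposition 2.3.** *Let $D$ be a smoothly bounded convex domain with $\lambda_1=1$. There is a measurable function $Y:D\to[0,\ell]$, uniformly distributed with respect to $dx/|D|$, such that*
$$\int_DW(Y)\,w^2\,dx\le\int_D|\nabla w|^2\,dx\tag{2.4}$$
*for every admissible $W$ and every $w\in H^1_0(D)$.*

*Proof.* Let $\phi\in C^\infty(\overline D)$ be the positive ground state, with $\max\phi=1$. By the theorem of Brascamp and Lieb [BL], $\log\phi$ is concave. Thus every critical point of $\phi$ in $D$ is a maximum, and the maxima form a convex set. This set contains no segment, since otherwise analyticity would make $\phi$ constant along a whole chord. So it is a single point $x_0$. By Hopf's lemma, $\nabla\phi\ne0$ on $\partial D$.

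The flow of $\nabla\phi/|\nabla\phi|^2$ therefore defines a diffeomorphism
$$\partial D\times[0,1)\to\overline D\setminus\{x_0\},\qquad(\sigma,s)\mapsto x(\sigma,s),\qquad\phi(x(\sigma,s))=s.$$
Let $J(\sigma,s)\,d\sigma$ be the area element of the level surface $\{\phi=s\}$, so that $J(\sigma,0)=1$. With $N=\nabla\phi/|\nabla\phi|$, we have
$$dx=\frac J{|\nabla\phi|}\,ds\,d\sigma,\qquad\operatorname{div}(fN)=\frac{|\nabla\phi|}J\,\partial_s(Jf).$$
The superlevel sets of $\phi$ are convex, so $\operatorname{div}N\le0$. Taking $f=1$ and then $f=|\nabla\phi|$ gives
$$\partial_sJ\le0,\qquad\partial_s(J|\nabla\phi|)=-\frac{sJ}{|\nabla\phi|}.\tag{2.5}$$
In particular $J|\nabla\phi|\to0$ as $s\to1$, and $J/|\nabla\phi|$ is integrable in $s$ on $(0,1)$. Define
$$c(\sigma)=\frac1\ell\int_0^1\frac J{|\nabla\phi|}\,ds,\qquad Y(x(\sigma,s))=\frac1{c(\sigma)}\int_s^1\frac J{|\nabla\phi|}\,ds'.$$
On each gradient line, $y=Y$ is a coordinate ranging over $(0,\ell]$, and $dx=c(\sigma)\,dy\,d\sigma$. Hence $Y$ is uniformly distributed.

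Fix $\sigma$ and set
$$b=(c/J)^2,\qquad \psi=J|\nabla\phi|/c.$$
We have $ds/dy=-c|\nabla\phi|/J$. By (2.5), $b$ is nonincreasing in $y$, and $\phi,\psi$ satisfy (2.1). For $w\in C_c^\infty(D)$,
$$|\nabla w|^2\ge(N\cdot\nabla w)^2=b^{-1}(\partial_yw)^2.$$
Apply Lemma 2.2 on each gradient line and integrate against $c(\sigma)\,d\sigma$. This proves (2.4) for such $w$. The general case follows by density, since $W$ is bounded. $\square$

## 3: Theta functions and a monotone quantity

The survival probability for the interval $(-\ell,\ell)$ is $U(y,t)=\Theta_t(\cos y)$, where
$$\Theta_t(z)=\frac4\pi\sum_{k\ge0}\frac{(-1)^k}{2k+1}\,e^{-(2k+1)^2t}\,T_{2k+1}(z)\tag{3.1}$$
and $T_m$ is the $m$th Chebyshev polynomial. The function $\Theta_t$ is odd and entire in $z$, and it depends smoothly on $t>0$. It satisfies
$$\partial_t\Theta_t=\mathcal L\Theta_t,\qquad\mathcal L=(1-z^2)\partial_z^2-z\partial_z,$$
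where $\mathcal L$ is $\partial_y^2$ written in the variable $z=\cos y$. Put $h_t=\partial_z\Theta_t$ and $\zeta_t=\cosh4t$.

The temperature in $D$ may exceed the largest temperature $\Theta_t(1)$ of the interval. We therefore need to follow $\Theta_t$ beyond $z=1$.

**Lemma 3.1.** *We have $h_t(0)>0$ and*
$$h_t(z)=h_t(0)\prod_{m\ge1}\Big(1-\frac{z^2}{\cosh^24mt}\Big).\tag{3.2}$$
*Moreover, $\Theta_t(\zeta_t)>1$.*

*Proof.* By (3.1),
$$h_t(\cos y)\sin y=-\partial_yU=\frac2\pi\,\vartheta_1(y),$$
where $\vartheta_1$ is Jacobi's theta function with nome $\rho=e^{-4t}$. Jacobi's product formula [WW, §21.3] reads
$$\vartheta_1(y)=2\rho^{1/4}\sin y\prod_{m\ge1}(1-\rho^{2m})(1-2\rho^{2m}\cos2y+\rho^{4m}).$$
The last factor equals $(1+\rho^{2m})^2(1-\cos^2y/\cosh^24mt)$. This gives (3.2) on $[-1,1]$, and hence everywhere.

By (3.2), $h_t>0$ on $[0,\zeta_t)$, $h_t(\zeta_t)=0$ and $h_t'(\zeta_t)<0$. Therefore
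$$\frac d{dt}\,\Theta_t(\zeta_t)=(1-\zeta_t^2)\,h_t'(\zeta_t)>0.$$
Since $\Theta_t(\zeta_t)\ge\Theta_t(1)=U(0,t)$, and $U(0,t)\to1$ as $t\to0$, the last claim follows. $\square$

By Lemma 3.1, for $v\in[0,1]$ there is a unique $Z(v,t)\in[0,\zeta_t)$ with $\Theta_t(Z(v,t))=v$, and $Z$ is smooth in $(v,t)$. Fix $T>0$. For $0<t\le T$ write $t^*=2T-t\ge t$, and define
$$\Phi(v,t)=\int_0^v\Theta_{t^*}(Z(v',t))\,dv',\qquad0\le v\le1.\tag{3.3}$$
At $v=\Theta_t(z)$ we have
$$\partial_v\Phi=\Theta_{t^*}(z),\qquad\partial_v^2\Phi=\frac{h_{t^*}(z)}{h_t(z)}>0.\tag{3.4}$$
So $\Phi$ is increasing and convex in $v$, with $\partial_v\Phi(0,t)=0$ and $\Phi(v,T)=v^2/2$.

For fixed $t$, define on $[0,\zeta_t)$
$$h=\sqrt{h_th_{t^*}},\qquad G(z)=\int_0^zh,\qquad K=-\frac{\mathcal LG}G.$$

**Lemma 3.2.** *The function $K$ is continuous, positive and nonincreasing on $[0,1]$, and $K(z)\le K(1)$ for $1\le z<\zeta_t$.*

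*Proof.* By (3.2),
$$h(z)=h(0)\prod_\beta(1-z^2/\beta^2)^{1/2},$$
where $\beta$ runs with multiplicity over the numbers $\cosh4mt$ and $\cosh4mt^*$, $m\ge1$. Each $\beta$ is at least $\zeta_t>1$. We compute
$$K(z)=\frac{zh(z)}{G(z)}\Big(1+\sum_\beta\frac{1-z^2}{\beta^2-z^2}\Big).\tag{3.5}$$
The reciprocal of the first factor is
$$\int_0^1\frac{h(\theta z)}{h(z)}\,d\theta=\int_0^1\prod_\beta\Big(\frac{\beta^2-\theta^2z^2}{\beta^2-z^2}\Big)^{1/2}d\theta.$$
This is continuous, positive and increasing on $[0,\zeta_t)$. Each term of the sum in (3.5) equals $1-(\beta^2-1)/(\beta^2-z^2)$. So the second factor decreases on $[0,\zeta_t)$, and it is at least $1$ on $[0,1]$.

Thus $K$ decreases as long as the second factor is positive, and $K\le0$ afterwards. $\square$

**Proposition 3.3.** *Let $D$ be a bounded convex domain with $\lambda_1=1$. Then*
$$H(t)=\frac1{|D|}\int_D\Phi(u(x,t),t)\,dx-\frac1\ell\int_0^\ell\Phi(U(y,t),t)\,dy\tag{3.6}$$
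*is nonincreasing on $(0,T]$, and*
$$2H(T)=\frac{q(2T)}{|D|}-S(2T).\tag{3.7}$$

*Proof.* The semigroup property gives $\int_Du(x,T)^2dx=q(2T)$, and likewise for the interval. This proves (3.7).

Suppose first that $\partial D$ is smooth. Fix $t$, and let $f(z)=(\partial_t\Phi)(\Theta_t(z),t)$ for $0\le z\le Z(1,t)$. Differentiating the first identity of (3.4) in $t$ at fixed $z$ gives
$$\partial_t\partial_v\Phi+\frac{h_{t^*}}{h_t}\,\mathcal L\Theta_t=-\mathcal L\Theta_{t^*}.$$
Consequently
$$f'=-h_t\mathcal L\Theta_{t^*}-h_{t^*}\mathcal L\Theta_t=-(1-z^2)(h^2)'+2zh^2=-2h\,\mathcal LG=K\cdot(G^2)'.$$
Let $z_0\in[0,1]$. By Lemma 3.2, $K\ge K(z_0)$ to the left of $z_0$ and $K\le K(z_0)$ to the right. Hence
$$f(z)-K(z_0)G(z)^2\le f(z_0)-K(z_0)G(z_0)^2\qquad(0\le z\le Z(1,t)).\tag{3.8}$$

Put
$$g(y)=G(\cos y),\qquad W(y)=K(\cos y).$$
Then $-g''=Wg$ and $g'(0)=g(\ell)=0$, so $W$ is admissible by Lemma 3.2.

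Let $z(x)=Z(u(x,t),t)$ and $w=G(z(x))$. The function $w$ is smooth on $\overline D$ and vanishes on $\partial D$. By (3.4), $|\nabla w|^2=\partial_v^2\Phi(u,t)\,|\nabla u|^2$. We integrate by parts using $\partial_v\Phi(0,t)=0$, apply Proposition 2.3, and then apply (3.8) with $z_0=\cos Y(x)$:
$$\begin{aligned}
\frac d{dt}\int_D\Phi(u,t)\,dx&=\int_D\big(f(z(x))-|\nabla w|^2\big)\,dx\\
&\le\int_D\big(f(z(x))-W(Y)\,G(z(x))^2\big)\,dx\\
&\le\int_D\big(f(\cos Y)-W(Y)\,g(Y)^2\big)\,dx\\
&=\frac{|D|}\ell\int_0^\ell\big(f(\cos y)-g'(y)^2\big)\,dy.
\end{aligned}$$
In the last line we used the uniform distribution of $Y$ and the identity $\int Wg^2=\int(g')^2$.

Since $Z(U(y,t),t)=\cos y$ and $\partial_yU(0,t)=0$, the same integration by parts on $(0,\ell)$ identifies the last integral as $\frac d{dt}\int_0^\ell\Phi(U,t)\,dy$. Thus $H'\le0$.

For general $D$, assume $0\in D$. Choose smoothly bounded convex domains $D_j$ with
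$$(1-\epsilon_j)D\subset D_j\subset(1+\epsilon_j)D,\qquad\epsilon_j\to0.$$
Then $\lambda_1(D_j)\to1$, so after dilating we may also assume $\lambda_1(D_j)=1$. Extend all survival probabilities by zero. They are monotone in the domain, and $u_{aD}(x,t)=u_D(x/a,t/a^2)$. Hence $u_{D_j}\to u_D$ pointwise off $\partial D$. By dominated convergence $H_{D_j}(t)\to H_D(t)$, and monotonicity passes to the limit. $\square$

## 4: Proof of Theorem 1.1 and Theorem 1.2

It remains to show that $H$ is negative for small $t$. Let $\delta(x)=\operatorname{dist}(x,\partial D)$ and $D^r=\{\delta>r\}$.

We include the short proof that $\gamma(D)>1$. The function $y(x)=\ell|D^{\delta(x)}|/|D|$ is uniformly distributed on $(0,\ell)$. By strict monotonicity of the surface area of convex bodies,
$$|\nabla y|=\frac{\ell|\partial D^{\delta}|}{|D|}<\frac{\ell|\partial D|}{|D|}\quad\text{a.e.}$$
Using $\cos y(x)$ in the Rayleigh quotient gives $\lambda_1<(\ell|\partial D|/|D|)^2$, as required.

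**Lemma 4.1.** *Given $n\ge2$, $T>0$ and $\gamma_0>1$, there is $\epsilon>0$ with the following property. If $D\subset\mathbb R^n$ is bounded and convex, $\lambda_1=1$ and $\gamma(D)\ge\gamma_0$, then*
$$\frac{q(2T)}{|D|}\le S(2T)-\epsilon.$$

*Proof.* The inequality of Hersch and Protter ([H], [Pr]) states that $\lambda_1\ge\pi^2/(4R^2)$ for a convex domain of inradius $R$. So $R\ge\ell$. The set $D^r$ contains a homothetic copy of $D$ with ratio $1-r/R$. Choose $r_0\in(0,\ell)$ so that $\gamma_1:=\gamma_0(1-r_0/\ell)^{n-1}>1$. Then
$$|\partial D^r|\ge\gamma_1|D|/\ell\qquad(0\le r\le r_0).\tag{4.1}$$

Let $\chi(v)=\Phi(1,t)-\Phi(v,t)$. This function is nonnegative and nonincreasing. By (3.4) it has a Lipschitz constant $C$ depending only on $T$. We have
$$H(t)=\frac1\ell\int_0^\ell\chi(U(\ell-r,t))\,dr-\frac1{|D|}\int_D\chi(u(x,t))\,dx.$$

Let $E(r)=\operatorname{erf}(r/(2\sqrt t))$ be the survival probability in a half-space at distance $r$ from its boundary. Comparison with a supporting half-space gives $u(x,t)\le E(\delta(x))$. For the interval, considering the two endpoints gives
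$$E(r)-\operatorname{erfc}\big(\ell/(2\sqrt t)\big)\le U(\ell-r,t)\le E(r)\qquad(0\le r\le\ell).$$
Put $I(t)=\int_0^{r_0}\chi(E(r))\,dr$. The coarea formula and (4.1) give
$$\frac1{|D|}\int_D\chi(u)\,dx\ge\frac{\gamma_1}\ell I(t),$$
while
$$\frac1\ell\int_0^\ell\chi(U(\ell-r,t))\,dr\le\frac1\ell I(t)+2C\operatorname{erfc}\big(r_0/(2\sqrt t)\big).$$
Therefore
$$H(t)\le-\frac{\gamma_1-1}\ell\,I(t)+2C\operatorname{erfc}\big(r_0/(2\sqrt t)\big).\tag{4.2}$$

To bound $I(t)$ from below, use the convexity of $\Phi$, the identity (3.4), and the bound $U(y,t^*)\ge e^{-t^*}\cos y$:
$$\chi(E(r))\ge(1-E(r))\,\partial_v\Phi(E(r),t)\ge(1-E(r))\,U(\ell-r,t^*)\ge(1-E(r))\,e^{-2T}\sin r.$$
Integrating over $0<r<\sqrt t$ shows that $I(t)\ge c\,t$ for $t\le\min(T,r_0^2)$, where $c=c(T)>0$.

The last term in (4.2) is exponentially small as $t\to0$. Hence $H(t)\le-\epsilon/2$ for some $t\in(0,T]$ and $\epsilon>0$ depending only on $n,T,\gamma_0$. Proposition 3.3 completes the proof. $\square$

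*Proof of Theorem 1.1.* By scaling we may assume $\lambda_1=1$. Then (1.4) is Lemma 4.1 with $T=t/2$ and $\gamma_0=\gamma(D)$.

For sharpness, take the boxes $B_a=(-\ell,\ell)\times(-a\ell,a\ell)^{n-1}$. Separation of variables gives
$$\lambda_1(B_a)=1+\frac{n-1}{a^2},\qquad\frac{q_{B_a}(t)}{|B_a|}=S(t)\,S(t/a^2)^{n-1}.$$
As $a\to\infty$, these converge to $1$ and to $S(t)$, the latter uniformly in $t$. $\square$

*Proof of Theorem 1.2.* By (1.1)–(1.3),
$$c_p-m_p(D)=\frac1{\Gamma(p)}\int_0^\infty t^{p-1}\Big(S(t)-\frac{q(t/\lambda_1)}{|D|}\Big)\,dt.\tag{4.3}$$
The integrand is positive by Theorem 1.1, and it is at most $t^{p-1}e^{-t}$. For $D=B_a$ it tends to zero pointwise as $a\to\infty$. Dominated convergence gives $m_p(B_a)\to c_p$. $\square$

The slab has the largest mean temperature, and an argument in the style of Payne [Pa] shows that it has the smallest peak temperature. Put
$$d_p=\frac4\pi\sum_{k\ge0}(-1)^k(2k+1)^{-2p-1}.$$

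**Corollary 4.2.** *Let $D$ be as in Theorem 1.1. There is $x_0\in D$ with $u(x_0,t)\ge U(0,\lambda_1t)$ for all $t>0$. For every $p>0$,*
$$\lambda_1^p\sup_x\mathrm E^x[\tau^p]\ge\Gamma(p+1)\,d_p,\qquad\frac{A_p}{|D|\sup_x\mathrm E^x[\tau^p]}<\frac{c_p}{d_p},$$
*and both constants are best possible.*

For $p=1$ these are Payne's constant $\pi^2/8$ [Pa] and the constant $2/3$ of [HLP].

*Proof.* Let $\lambda_1=1$ and suppose first that $\partial D$ is smooth. By (2.5), $|\nabla\phi|^2+\phi^2$ is nondecreasing along gradient lines. This gives the Payne–Stakgold bound $|\nabla\phi|^2\le1-\phi^2$ [PS]. By (3.2), $h_t'\le0$ on $[0,1]$, so
$$\Delta\Theta_t(\phi)=h_t'(\phi)|\nabla\phi|^2-\phi h_t(\phi)\ge(\mathcal L\Theta_t)(\phi)=\partial_t\Theta_t(\phi).$$
The subsolution $\Theta_t(\phi)$ is at most $1$ and vanishes on $\partial D$. Hence $u\ge\Theta_t(\phi)$, and we take $x_0$ to be the maximum point of $\phi$.

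For general $D$, use the approximation from Proposition 3.3 and let $x_0$ be a limit point of the corresponding points of the $D_j$. This is legitimate because $u$, extended by zero, is continuous for $t>0$.

Integrating against $pt^{p-1}dt$ gives the first inequality, and Theorem 1.2 then gives the second. The boxes $B_a$ lie in the slab of width $\pi$, so they satisfy $\sup_x\mathrm E^x[\tau^p]\le\Gamma(p+1)d_p$. Letting $a\to\infty$ proves sharpness. $\square$

## 5: Proof of Theorem 1.3

All four conditions are scale invariant, so we assume $\lambda_1(D_j)=1$.

Suppose (1) holds, and let $F_j=S-q_{D_j}/|D_j|$. By Theorem 1.1, $0\le F_j(t)\le e^{-t}$. By (4.3), $F_j\to0$ in measure on compact subintervals of $(0,\infty)$. Dominated convergence in (4.3) then gives $m_p(D_j)\to c_p$ for every $p>0$. Any weak limit of the probability measures $\nu_{D_j}$ on $[0,1]$ therefore has the same moments as $\nu_*$. These moments are bounded, so, as in [MM], Carleman's condition holds and the moment problem is determinate (cf. [A]). The limit is thus $\nu_*$, which proves (2).

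If (2) holds, then (3) holds for every $t>0$ by (1.2), since $e^{-t/x}$ extends continuously to $[0,1]$.

If (3) holds, Lemma 4.1 rules out a subsequence on which $\gamma(D_j)\ge\gamma_0>1$. This proves (4).

Finally, every bounded convex domain satisfies $A_1\ge|D|^3/(3|\partial D|^2)$. This is due to Pólya [Po] in the plane; see [DG] for all dimensions. Together with Theorem 1.2 it gives
$$\frac{\pi^2}{12\,\gamma(D_j)^2}\le m_1(D_j)<\frac{\pi^2}{12}.$$
So (4) implies (1) with $p=1$, and the proof is complete. $\square$
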